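\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ass}{Assumption}[section]
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf e}
\newcommand{\bD}{\mathbf D}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
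\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[A short proof of diffusion in the mean]{A Short Proof of Diffusion in the Mean for an Ergodic Schr\"odinger Equation with a Fluctuating Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Schenker's theorem on a lattice quantum particle moving in the sum of a static random potential and a Markovian noise of strength $g$. All parts of the theorem are obtained: the central limit theorem, diffusive scaling, analyticity of the diffusion matrix in $g$, and its $g^2$ asymptotics under localization. The proof rests on one elementary quadratic form inequality and one limiting principle for resolvents. Sectoriality of the Markov generator is not needed, and the equivalence of twisted shifts is replaced by ergodicity.
\end{abstract}
\maketitle

\section{Introduction}

Static disorder can trap a quantum particle forever, but the trapping depends on interference and is not expected to survive noise. For noise generated by a Markov process, the rigorous theory begins with a Feynman--Kac formula of Pillet \cite{Pillet}. From it Tcheremchantsev \cite{Tch1,Tch2} derived bounds on position moments that are diffusive up to logarithms. When there is no static potential, Kang and Schenker \cite{KS} proved a central limit theorem, and Musselman and Schenker \cite{MS} treated all moments. A static random potential makes the problem harder, because it removes the spectral gap used in \cite{KS,MS}. That case was settled by Schenker \cite{S}, and our aim is to give a simpler proof of his result.

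The basic example is the following equation on $\ell^2(\Z^d)$:
\begin{equation}\label{eq:example}
\im\partial_t\psi_t(x)=\sum_{|y-x|=1}\psi_t(y)+\lambda\,\omega_x\psi_t(x)+g\,v(\alpha_x(t))\psi_t(x).
\end{equation}
Here the $\omega_x$ are bounded, real, independent and identically distributed. The $\alpha_x$ are stationary Brownian motions on a circle, independent of each other and of $\omega$, and $v\ne0$ is a bounded real function of mean zero. The average over all of the randomness is denoted by $\E$.

\begin{thm}[Schenker \cite{S}]\label{thm:example}
For each $g>0$ there is $D(g)\in(0,\infty)$ with the following property. If $\norm{\psi_0}=1$ and $x$ is sampled from $\E|\psi_t(x)|^2$, then $x/\sqrt t$ converges in law to a centered Gaussian with covariance $d^{-1}D(g)I$. If also $|x|\psi_0\in\ell^2$, then $t^{-1}\sum_x|x|^2\,\E|\psi_t(x)|^2\to D(g)$. The function $D$ is real analytic. If $\sum_x|x|^2\,\E|\psi_t(x)|^2$ stays bounded for $g=0$ and $\psi_0=\delta_0$, then $D(g)/g^2$ has a finite positive limit as $g\to0$.
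\end{thm}

To our knowledge, the proof in \cite{S} has remained the only one. Related methods were later applied to a Lindblad equation \cite{FS} and to periodic potentials \cite{STZ}. That proof develops a Fourier transform on a family of Banach spaces and writes the averaged evolution as a contour integral. It then analyzes the Schur complements of a $4\times4$ operator matrix with the help of a unitary group that intertwines twisted shifts. Second moments require a separate resolvent computation and a Tauberian theorem.

None of these steps is used here. We work in a single Hilbert space, where the averaged evolution has a generator $\mc L$, and add two small cross terms to the inner product. This makes the dissipation in $\mc L$ visible (Lemma \ref{lem:G}). After a rescaling, the diffusive limit amounts to inverting an operator with a large skew-adjoint part, and so does the limit $g\to0$. One short lemma handles both (Lemma \ref{lem:limit}). Second moments are read off from the central limit theorem by Cauchy's estimates.

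The ingredients have the following sources. From \cite{KS,S} we keep the augmented Hilbert space, its block decomposition, and the observation that the noise damps off-diagonal matrix elements. Also from \cite{S} come the form of the diffusion matrix and the fact that localization puts the current in the range of the static generator. Lemma \ref{lem:limit} is a variant of \cite[Lemma D.1]{S} with strong convergence, in the spirit of Kurtz \cite{Kurtz}. Adding cross terms to a norm is the method of hypocoercivity \cite{Herau,Villani,DMS}, and our rescaling is the usual one for diffusion limits of kinetic equations \cite[\S1.2]{DMS}. For hypocoercivity in open quantum systems see \cite{LL}. The use of complex hopping in \S\ref{sec:moments} is modeled on Davies' method for heat kernels \cite{Davies} and on Stein's interpolation argument \cite{Stein}. No result of these papers is assumed.

The paper has the following plan.
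\begin{enumerate}
\item The general model and the main result, Theorem \ref{thm:main}, are stated in \S\ref{sec:results}.
\item Pillet's formula and the basic inequality are derived in \S\ref{sec:augmented}.
\item The main result is proved in \S\ref{sec:proof}.
\item Two appendices contain a comparison of hypotheses and the limiting principle.
\end{enumerate}

\section{General results}\label{sec:results}

We study the equation
\begin{equation}\label{eq:SE}
\im\partial_t\psi_t(x)=H_\omega\psi_t(x)+g\,v(\sigma_x\alpha(t),\sigma_x\omega)\psi_t(x),
\end{equation}
where
\[
H_\omega\psi(x)=\sum_{y}h(x-y)\psi(y)+u(\sigma_x\omega)\psi(x).
\]
The position operator is denoted by $X$. Inner products are linear in the second argument.

\subsection{Assumptions}

\begin{ass}[Probability spaces]\label{ass:spaces}
The group $\Z^d$ acts by measure preserving maps $\sigma_x$ on each of two probability spaces $(A,\mu_A)$ and $(\Omega,\mu_\Omega)$.
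\end{ass}

We write $\eta=(a,\omega)$, $\sigma_x\eta=(\sigma_xa,\sigma_x\omega)$ and $\mu=\mu_A\times\mu_\Omega$.

\begin{ass}[Markov dynamics]\label{ass:markov}
The space $A$ is compact Hausdorff, and $\alpha(t)$ is a time homogeneous Markov process on $A$ with right continuous paths. The measure $\mu_A$ is Borel and invariant for the process. If $\alpha$ starts at $a$, then $\sigma_x\alpha$ has the law of the process started at $\sigma_xa$.
\end{ass}

Let $\E_a$ be the expectation for the process started at $a$, and let $\E=\int\E_a(\cdot)\,\di\mu$. The transition operators form a strongly continuous contraction semigroup on $L^2(A)$. To match the notation of \cite{S}, we write it as $\E_af(\alpha(t))=\e^{-tB^\dagger}f(a)$ and its adjoint as $\e^{-tB}$.

\begin{ass}[Gap]\label{ass:gap}
For some $\tau>0$ and all $f\in\mc D(B)$,
\[
\Re\ip f{Bf}\ge\tau^{-1}\norm{f-\textstyle\int f\,\di\mu_A}^2 .
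\]
\end{ass}

Equivalently, $\e^{-tB}$ has norm at most $\e^{-t/\tau}$ on functions of mean zero. Hence $B^\dagger$ obeys the same inequality, and $B^{-1}$ is bounded on such functions. These operators commute with the shifts. On functions of several variables they act in $a$ alone.

\begin{ass}[Hopping]\label{ass:h}
We have $h(0)=0$, $h(-x)=\overline{h(x)}$ and $\sum_x|x||h(x)|<\infty$. Moreover, $\sum_x|k\cdot x|^2|h(x)|^2>0$ for every non-zero $k\in\R^d$.
\end{ass}

\begin{ass}[Potentials]\label{ass:v}
The functions $u$ on $\Omega$ and $v$ on $A\times\Omega$ are real, bounded and measurable. There is $\chi>0$ such that, for almost every $\omega$ and all $x\neq0$,
\[
\int_Av(\eta)\,\mu_A(\di a)=0,\qquad
\int_A\bigl|(B^{-1}v)(\sigma_x\eta)-(B^{-1}v)(\eta)\bigr|^2\mu_A(\di a)\ge\chi .
\]
\end{ass}

\begin{ass}[Ergodicity]\label{ass:erg}
If $\theta\in L^2(\Omega)$ and $\theta\circ\sigma_x=\theta$ whenever $h(x)\ne0$, then $\theta$ is constant.
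\end{ass}

Assumptions \ref{ass:spaces}--\ref{ass:v} are among those of \cite{S}. Assumption \ref{ass:erg} follows from the equivalence of twisted shifts required there; see Appendix \ref{app:twisted}. For nearest neighbor hopping it is ordinary ergodicity, so it also admits quasi-periodic potentials averaged over the phase. We do not assume that $B$ is sectorial.

\subsection{Theorems}

The following contains \cite[Theorem 2.1]{S}.

\begin{thm}[Central limit theorem]\label{thm:main}
Under Assumptions \ref{ass:spaces}--\ref{ass:erg} there is, for each $g>0$, a real positive definite $d\times d$ matrix $\bD=\bD(g)$ with the following properties.
\begin{enumerate}
\item For every normalized $\psi_0\in\ell^2(\Z^d)$ and every bounded continuous $f:\R^d\to\R$,
\begin{equation}\label{eq:CLT}
\lim_{t\to\infty}\sum_xf\Bigl(\frac x{\sqrt t}\Bigr)\E|\psi_t(x)|^2
=\int_{\R^d}f(r)\,\frac{\e^{-\frac12 r\cdot\bD^{-1}r}}{\sqrt{\det(2\pi\bD)}}\,\di r .
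\end{equation}
\item If also $|X|\psi_0\in\ell^2$, then \eqref{eq:CLT} holds for all continuous $f$ with $|f(r)|\le C(1+|r|^2)$. In particular, $t^{-1}\sum_x|x|^2\,\E|\psi_t(x)|^2\to\tr\bD$.
\item The map $g\mapsto\bD(g)$ is real analytic on $(0,\infty)$.
\item If
\begin{equation}\label{eq:AL}
\sup_{t\ge0}\ \E\,\norm{\,|X|\,\e^{-\im tH_\omega}\delta_0}^2<\infty,
\end{equation}
then $\bD(g)=g^2\mathbf F+o(g^2)$ as $g\to0$, with $\mathbf F$ positive definite.
\end{enumerate}
\end{thm}

\begin{rems*}
a) We have corrected evident misprints in the statement in \cite{S}: the normalization of the Gaussian, the growth condition on $f$, and the factor $t^{-1}$.
b) The proof covers two points that are passed over in \cite{S}. One is the positivity of $\mathbf F$. The other is part (2) under exactly the stated decay of $h$ and $\psi_0$. The computation in \cite{S} treats $x_ix_jh(x)$ and the autocorrelation of $\psi_0$ as square summable, which the hypotheses do not guarantee.
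\end{rems*}

Theorem \ref{thm:example} is a special case. For \eqref{eq:example}, independence gives Assumptions \ref{ass:gap}, \ref{ass:v} and \ref{ass:erg}. The symmetries of the lattice, applied with $\psi_0=\delta_0$, force $\bD$ to be a multiple of $I$.

Below, $c$ and $C$ are positive constants that may change from line to line. They may depend on the model, on $g$, and on the vectors $k$ and $\psi_0$ once these are fixed. Constants written $C_*$ do not depend on $g$.

\section{Augmented space analysis}\label{sec:augmented}

\subsection{The generator and its block decomposition}

Let $\mc H=L^2(A\times\Omega\times\Z^d)$ and $\one(\eta,x)=\delta_0(x)$. We split $\mc H=\mc H_0\oplus\mc H_1\oplus\mc H_2$, where
\begin{align*}
\mc H_0&=\{f\text{ independent of $a$ and supported at $x=0$}\},\\
\mc H_1&=\{f\text{ independent of $a$ and vanishing at $x=0$}\},\\
\mc H_2&=\{f\text{ of mean zero in $a$}\}.
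\end{align*}
The orthogonal projections are $P_0,P_1,P_2$, and we write $f_n=P_nf$.

By a \emph{kernel} we mean a function $b\in\ell^1(\Z^d)$ with $b(0)=0$. It is \emph{Hermitian} if $b(-x)=\overline{b(x)}$. We also regard kernels as elements of $\mc H_1$. Set
\[
\sL_bf(\eta,x)=\sum_yb(y)f(\eta,x-y),\qquad
\sR_bf(\eta,x)=\sum_yb(y)f(\sigma_y\eta,x-y).
\]
These operators have norm at most $\norm b_1$, commute with $P_2$, and are self-adjoint if $b$ is Hermitian. They satisfy
\begin{equation}\label{eq:offdiag}
\sL_b\one=\sR_b\one=b,\qquad P_0\sL_bP_0=P_0\sR_bP_0=0 .
\end{equation}
Define bounded self-adjoint operators
\[
\mc Sf=(\sR_h-\sL_h)f+[u(\omega)-u(\sigma_x\omega)]f,\qquad
\mc Vf=[v(\eta)-v(\sigma_x\eta)]f,
\]
and let
\[
\mc L=B^\dagger+\im\mc S+\im g\mc V\qquad\text{on }\mc D=\mc D(B^\dagger)\subset\mc H .
\]

The operator $B^\dagger$ vanishes on $\mc H_0\oplus\mc H_1$ and has range in $\mc H_2$. The operator $\mc V$ vanishes on $\mc H_0$ and maps $\mc H_1$ into $\mc H_2$. Finally, $\mc S$ commutes with $P_2$ and maps $\mc H_0$ into $\mc H_1$:
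\begin{equation}\label{eq:grad}
\mc Sf(\omega,x)=h(x)\,[\theta(\sigma_x\omega)-\theta(\omega)]
\qquad\text{for } f=\theta(\omega)\delta_0(x).
\end{equation}
Therefore, for $f\in\mc D$,
\begin{equation}\label{eq:block}
\begin{aligned}
P_0\mc Lf&=\im P_0\mc Sf_1,\\
P_1\mc Lf&=\im\mc Sf_0+\im P_1\mc Sf_1+\im gP_1\mc Vf_2,\\
P_2\mc Lf&=\im g\mc Vf_1+B^\dagger f_2+\im P_2(\mc S+g\mc V)f_2 .
\end{aligned}
\end{equation}

\subsection{Pillet's formula}

For a kernel $b$, let $H^b_\eta$ be the operator on the right side of \eqref{eq:SE} with $\alpha(t)=a$ and with $h$ replaced by $h+b$. Let $U^b(t,s)$ be the propagator of $\im\partial_t\psi=H^b_{\alpha(t),\omega}\psi$. Put $U^b_t=U^b(t,0)$ and $U_t=U_t^0$, so that $\psi_t=U_t\psi_0$. The propagator is unitary for Hermitian $b$. In general it is given by the Dyson series in $b$, which converges uniformly in the randomness. In particular it depends holomorphically on $b$.

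\begin{lem}[Pillet's formula]\label{lem:pillet}
Let $b,b'$ be kernels, let $g\ge0$, and put $W=\im\sR_b-\im\sL_{b'}^\dagger$. Then, for almost every $\eta$,
\[
\E_a\ip{U_t^{b'}\delta_x}{U_t^b\delta_y}=\bigl[\e^{-t(\mc L+W)}\one\bigr](\sigma_y\eta,x-y).
\]
\end{lem}

\begin{proof}
Let $F_t(\eta)=\E_a[(U_t^{b'})^\dagger U_t^b]$ and $\phi_t(\eta,x)=\ip{\delta_x}{F_t(\eta)\delta_0}$. By shift invariance, $\ip{\delta_x}{F_t(\eta)\delta_y}=\phi_t(\sigma_y\eta,x-y)$. It follows by matrix multiplication that
\[
\im\bigl[F_t(\eta)H^b_\eta-(H^{b'}_\eta)^\dagger F_t(\eta)\bigr]\delta_0=(M\phi_t)(\eta,\cdot),
\qquad M=\im\mc S+\im g\mc V+W .
\]
Differentiating $Z(s)=U^{b'}(t,s)^\dagger U^b(t,s)$ in $s$ gives
\[
Z(0)=I-\im\int_0^t\bigl[Z(s)H^b_{\alpha(s),\omega}-(H^{b'}_{\alpha(s),\omega})^\dagger Z(s)\bigr]\di s .
\]
By the Markov property, the expectation of $Z(s)$ given the path up to time $s$ is $F_{t-s}(\alpha(s),\omega)$. Applying the last identity to $\delta_0$ and taking $\E_a$, we obtain
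\[
\phi_t=\one-\int_0^t\e^{-sB^\dagger}M\phi_{t-s}\,\di s .
\]
This is Duhamel's equation for $\e^{-t(B^\dagger+M)}\one$. By Gronwall's inequality it has only one locally bounded solution.
\end{proof}

\subsection{The basic inequality}

The gap controls only the last component of $f\in\mc D$:
\begin{equation}\label{eq:gap}
\Re\ip f{\mc Lf}=\Re\ip{f_2}{B^\dagger f_2}\ge\tau^{-1}\norm{f_2}^2 .
\end{equation}
To reach $f_1$, we test against $\Phi f\in\mc H_2$, where $\Phi=\im B^{-1}\mc VP_1$. By Assumptions \ref{ass:gap} and \ref{ass:v},
\[
\Re\ip{\Phi f}{\im\mc Vf_1}\ge\tau^{-1}\norm{B^{-1}\mc Vf_1}^2\ge\tau^{-1}\chi\norm{f_1}^2 .
\]
Since $\ip{\Phi f}{B^\dagger f_2}=\ip{\im\mc Vf_1}{f_2}$, the last line of \eqref{eq:block} yields
\begin{equation}\label{eq:Phi}
\Re\ip{\Phi f}{\mc Lf}\ge g\tau^{-1}\chi\norm{f_1}^2-C_*(1+g)\norm{f_1}\norm{f_2}.
\end{equation}
The left side is at most $C_*\norm{f_1}\norm{P_2\mc Lf}$, so we also have
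\begin{equation}\label{eq:static}
g\norm{f_1}\le C_*\bigl((1+g)\norm{f_2}+\norm{P_2\mc Lf}\bigr).
\end{equation}
A further test vector reaches $\mc Sf_0$, and gives control of the seminorm
\[
[f]^2=\norm{\mc Sf_0}^2+\norm{f_1}^2+\norm{f_2}^2 .
\]

\begin{lem}\label{lem:G}
Let $g>0$. There is a self-adjoint operator $G$ with $\frac12\le G\le2$ and $\norm{Gf-f_0}\le C[f]$ such that, for every bounded $W$ with $P_0WP_0=0$,
\begin{equation}\label{eq:G}
\Re\ip{Gf}{(\mc L+W)f}\ge c[f]^2-C\norm W^2\norm f^2,\qquad f\in\mc D .
\end{equation}
Consequently,
\begin{equation}\label{eq:growth}
\norm{\e^{-t(\mc L+W)}}\le2\,\e^{Ct\norm W^2},\qquad t\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Let $\Psi=\im\mc SP_0$, and for small $\delta>0$ let
\[
G=1+\delta^2(\Phi+\Phi^\dagger)+\delta^3(\Psi+\Psi^\dagger).
\]
Since $\Phi=P_2\Phi P_1$ and $\Psi=P_1\Psi P_0$ are bounded, $G$ has the first two properties. Write $n_0=\norm{\mc Sf_0}$, $n_1=\norm{f_1}$ and $n_2=\norm{f_2}$. The first two lines of \eqref{eq:block} give
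\begin{gather*}
\Re\ip{\Psi f}{\mc Lf}\ge n_0^2-Cn_0(n_1+n_2),\\
|\ip{\Phi^\dagger f}{\mc Lf}|\le Cn_2(n_0+n_1+n_2),\qquad
|\ip{\Psi^\dagger f}{\mc Lf}|\le Cn_1^2 .
\end{gather*}
Combine these with \eqref{eq:gap} and \eqref{eq:Phi}, and set $n^2=n_2^2+\delta^2n_1^2+\delta^3n_0^2$. With constants independent of $\delta$,
\begin{align*}
\Re\ip{Gf}{\mc Lf}
&\ge cn^2-C\delta^2n_2(n_0+n_1+n_2)-C\delta^3(n_0n_1+n_0n_2+n_1^2)\\
&\ge(c-C\delta^{1/2})\,n^2 .
\end{align*}
The second step uses $n_2\le n$, $n_1\le\delta^{-1}n$ and $n_0\le\delta^{-3/2}n$. Fixing $\delta$ small enough proves \eqref{eq:G} for $W=0$. The general case follows from $P_0WP_0=0$, since then
\[
|\ip{Gf}{Wf}|\le|\ip{Gf-f_0}{Wf}|+|\ip{f_0}{W(f-f_0)}|\le C\norm W\norm f\,[f].
\]

Finally, let $f(t)=\e^{-t(\mc L+W)}f$ with $f\in\mc D$. By \eqref{eq:G}, the function $q(t)=\ip{Gf(t)}{f(t)}$ satisfies $q'\le C\norm W^2q$. This gives \eqref{eq:growth}.
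\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Central limit theorem for bounded $f$}\label{sec:CLT}

Fix $k\in\R^d$ and consider the Hermitian kernels
\[
b_\eps(x)=(\e^{\im\eps k\cdot x}-1)h(x),\qquad j(x)=\im(k\cdot x)h(x).
\]
By Assumption \ref{ass:h}, $\norm{b_\eps}_1\le\eps\norm j_1$ and $\eps^{-1}b_\eps\to j$ in $\ell^1$ as $\eps\downarrow0$. Conjugation by $\e^{\im\eps k\cdot X}$ changes $h$ into $h+b_\eps$ and leaves the potentials alone, so
\begin{equation}\label{eq:gauge}
\e^{\im\eps k\cdot X}U_t=U_t^{b_\eps}\e^{\im\eps k\cdot X}.
\end{equation}
Let $\mc L_\eps=\mc L+\im\sR_{b_\eps}$. This is a bounded skew-adjoint perturbation of $B^\dagger$, so $\e^{-t\mc L_\eps}$ is a contraction semigroup.

The diffusion matrix is computed on the subspace
\[
\mc M=\{f\in\mc H:\ P_0f=P_0\mc Sf=0\}.
\]
Let $\Pi$ be the orthogonal projection onto $\mc M$. Since $\mc H_2\subset\mc M\subset\mc H_1\oplus\mc H_2$, it commutes with each $P_n$. The right side of \eqref{eq:grad} has mean zero in $\omega$, so $j\perp\mc S\mc H_0$ and hence $j\in\mc M$. Define an operator in $\mc M$ by
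\[
\mc A=\Pi\mc L\big|_{\mc D\cap\mc M}.
\]

\begin{lem}\label{lem:heart}
For $g>0$ the operator $\mc A$ has a bounded inverse. With $\kappa=\kappa(k)=\ip j{\mc A^{-1}j}$,
\[
\lim_{\eps\downarrow0}\ \e^{-\eps^{-2}\mc L_\eps}\one=\e^{-\kappa}\one\qquad\text{in }\mc H .
\]
\end{lem}

We first deduce part (1). Let $\eps=t^{-1/2}$. By \eqref{eq:gauge}, the characteristic function of $x/\sqrt t$ is
\[
\Xi_t(k):=\E\ip{\psi_t}{\e^{\im\eps k\cdot X}\psi_t}
=\ip{\psi_0}{\E(U_t^\dagger U_t^{b_\eps})\,\e^{\im\eps k\cdot X}\psi_0}.
\]
By Lemmas \ref{lem:pillet} and \ref{lem:heart}, each matrix element of the contraction $\E(U_t^\dagger U_t^{b_\eps})$ tends to that of $\e^{-\kappa}I$. These contractions therefore converge weakly. Since $\e^{\im\eps k\cdot X}\psi_0\to\psi_0$ in norm,
\begin{equation}\label{eq:char}
\lim_{t\to\infty}\Xi_t(k)=\e^{-\kappa(k)} .
\end{equation}
Now $\kappa$ is a quadratic form in $k$, and $\Xi_t(-k)=\overline{\Xi_t(k)}$. So $\e^{-s^2\kappa(k)}$ is real for all real $s$, which forces $\kappa$ to be real. We define the real symmetric matrix $\bD$ by
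\begin{equation}\label{eq:D}
\tfrac12\,k\cdot\bD k=\kappa(k)=\ip j{\mc A^{-1}j}.
\end{equation}

To see that $\bD$ is positive, let $w=\mc A^{-1}j$. Then $P_2\mc Lw=0$ and $j=\Pi P_1\mc Lw$. By \eqref{eq:block} and \eqref{eq:static},
\[
\norm j\le C_*(\norm{w_1}+g\norm{w_2})\le C_*(g+g^{-1})\norm{w_2}.
\]
Hence, by \eqref{eq:gap},
\begin{equation}\label{eq:lower}
\kappa=\Re\ip{w_2}{B^\dagger w_2}\ge\frac{\norm j^2}{C_*(g+g^{-1})^2}.
\end{equation}
Assumption \ref{ass:h} says that $j\neq0$ for $k\ne0$. Part (1) now follows from \eqref{eq:char} and L\'evy's continuity theorem.

\subsection{Proof of Lemma \ref{lem:heart}}

Let $P_0^\perp=1-P_0$ and $\Lambda=P_0+\eps P_0^\perp$. For a large constant $z>0$, we apply Lemma \ref{lem:limit} to the invertible operator
\begin{equation}\label{eq:rescaled}
\Lambda(z+\eps^{-2}\mc L_\eps)\Lambda=\im\eps^{-1}T+B^\dagger+M_\eps,
\qquad T=\mc SP_0+P_0\mc S .
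\end{equation}
This identity defines $M_\eps$. By \eqref{eq:offdiag} and \eqref{eq:block}, $M_\eps$ is bounded and converges in norm to
\[
M=zP_0+\im(\sR_jP_0+P_0\sR_j)+\im P_0^\perp(\mc S+g\mc V)P_0^\perp .
\]
The two terms of $T$ have orthogonal ranges. By \eqref{eq:grad} and Assumption \ref{ass:erg}, $\mc Sf_0=0$ exactly when $f_0\in\mathbb C\one$. Thus $\ker T=\mathbb C\one\oplus\mc M$, and this space contains the range of $B^\dagger$.

\emph{Step 1: the inverses are uniformly bounded.} Suppose that \eqref{eq:rescaled} maps $w$ to $\varphi$, and put $f=\Lambda w$. Then
\[
(z\eps^2+\mc L_\eps)f=\eps^2P_0\varphi+\eps P_0^\perp\varphi .
\]
Take the inner product with $Gf$ and use Lemma \ref{lem:G} with $W=\im\sR_{b_\eps}$. Since $\norm W\le C\eps$ and $\norm{P_0^\perp Gf}\le C[f]$,
\[
(\tfrac12z-C)\,\eps^2\norm f^2+c[f]^2\le C\eps\,\bigl(\eps\norm f+[f]\bigr)\norm\varphi .
\]
Fix $z$ so that $\frac12z-C\ge1$. Then $\norm w\le\norm f+\eps^{-1}[f]\le C\norm\varphi$.

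\emph{Step 2: the limit of the resolvent.} By Lemma \ref{lem:limit}, the compression of $B^\dagger+M$ to $\mathbb C\one\oplus\mc M$ has a bounded inverse. This compression is the map
\[
\beta\one+w\ \longmapsto\ \bigl(z\beta+\im\ip jw\bigr)\one+\bigl(\im\beta j+\mc Aw\bigr).
\]
The case $k=0$, in which $j=0$, shows that $\mc A$ has a bounded inverse. For general $k$, the preimage of $\one$ has $w=-\im\beta\mc A^{-1}j$ and $\beta(z+\kappa)=1$. By the same lemma, the inverse of \eqref{eq:rescaled} applied to $\one$ converges to this preimage. Since $\Lambda\one=\one$ and $\Lambda\to P_0$,
\[
y_\eps:=(z+\eps^{-2}\mc L_\eps)^{-1}\one\ \longrightarrow\ (z+\kappa)^{-1}\one .
\]

\emph{Step 3: the limit of the semigroup.} By Step 2, $(\eps^{-2}\mc L_\eps-\kappa)y_\eps=\one-(z+\kappa)y_\eps\to0$. The semigroup is contractive, so
\[
\bigl(\e^{-\kappa}-\e^{-\eps^{-2}\mc L_\eps}\bigr)y_\eps
=\int_0^1\e^{-(1-s)\kappa}\,\e^{-s\eps^{-2}\mc L_\eps}(\eps^{-2}\mc L_\eps-\kappa)y_\eps\,\di s\ \longrightarrow\ 0 .
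\]
Contractivity also lets us replace $y_\eps$ by its limit on the left side. \qed

\subsection{Diffusive scaling and quadratically bounded $f$}\label{sec:moments}

Assume that $|X|\psi_0\in\ell^2$. For a random vector $\varphi\in\ell^2(\Z^d)$, write $\norm\varphi_{\E}=(\E\norm\varphi^2)^{1/2}$. The next bound will allow us to exchange the limits $t\to\infty$ and $k\to0$ in \eqref{eq:char}.

\begin{lem}\label{lem:complex}
We have $\norm{U_t^{b/\sqrt t}\psi_0}_{\E}\le C$ for all $t>0$ and all kernels $b$ with $\norm b_1\le1$.
\end{lem}

\begin{proof}
Let $b$ be any kernel. By Lemma \ref{lem:pillet}, $\norm{U_t^{b/\sqrt t}\delta_y}_{\E}^2=\ip\one{\e^{-t(\mc L+W)}\one}$, where $P_0WP_0=0$ and $\norm W\le2\norm b_1/\sqrt t$. So \eqref{eq:growth} and the triangle inequality give a constant $\gamma$ such that
\begin{equation}\label{eq:l1}
\norm{U_t^{b/\sqrt t}\varphi}_{\E}\le2\,\e^{\gamma\norm b_1^2}\norm\varphi_1 .
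\end{equation}
This settles the case $\psi_0\in\ell^1$. For the general case we interpolate between \eqref{eq:l1} and unitarity.

Let $\norm b_1\le1$, and write $b=b'+\im b''$ with Hermitian kernels $b',b''$ of $\ell^1$ norm at most one. For finitely supported $\varphi$, consider the entire function
\[
\Theta(\zeta)=\e^{-2\gamma\zeta^2}\,U_t^{(b'+\zeta b'')/\sqrt t}\varphi .
\]
For real $\zeta$ the propagator is unitary, so $\norm{\Theta(\zeta)}_{\E}\le\norm\varphi$. On the strip $0\le\Im\zeta\le d$, the bound \eqref{eq:l1} gives $\norm{\Theta(\zeta)}_{\E}\le C\norm\varphi_1$, because $\norm{b'+\zeta b''}_1^2\le2+2|\zeta|^2$. Hadamard's three lines theorem at $\zeta=\im$ now yields
\[
\norm{U_t^{b/\sqrt t}\varphi}_{\E}\le C\norm\varphi^{1-1/d}\norm\varphi_1^{1/d}.
\]
Take for $\varphi$ the restriction of $\psi_0$ to $2^n\le1+|x|<2^{n+1}$. Then $\norm\varphi_1\le C2^{nd/2}\norm\varphi$ and $\norm\varphi\le C2^{-n}$, so the right side is at most $C2^{-n/2}$. Summing over $n\ge0$ proves the lemma.
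\end{proof}

By Lemma \ref{lem:complex}, the entire function $\zeta\mapsto U_t^{\zeta b/\sqrt t}\psi_0$ is bounded by $C$ on the disk $|\zeta|\le1/\norm b_1$. By Cauchy's estimates, its $n$th Taylor coefficient has norm at most $C\norm b_1^n$. The coefficient of $\zeta$ is the first order Dyson term $Y_t(b)$, which is linear in $b$. Thus $\norm{Y_t(b)}_{\E}\le C\norm b_1$, and
\begin{equation}\label{eq:taylor}
\norm{U_t^{b/\sqrt t}\psi_0-\psi_t-Y_t(b)}_{\E}\le C\norm b_1^2\qquad\text{for }\norm b_1\le\tfrac12 .
\end{equation}

Let $t\ge1$, let $s>0$ be small, and now put $\eps=s/\sqrt t$. Consider
\[
m_t(s)=s^{-1}\norm{(\e^{\im\eps k\cdot X}-1)\psi_t}_{\E}=s^{-1}\sqrt{2-2\Re\Xi_t(sk)} .
\]
By \eqref{eq:gauge}, the vector $\e^{\im\eps k\cdot X}\psi_t$ differs from $U_t^{b_\eps}\psi_0$ by at most $\eps\norm{k\cdot X\psi_0}$ in norm. Apply \eqref{eq:taylor} to $b=\sqrt t\,b_\eps=s\eps^{-1}b_\eps$. The result is
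\[
\bigl|m_t(s)-\norm{Y_t(j)}_{\E}\bigr|\le\rho(s)+Ct^{-1/2},\qquad
\rho(s)=Cs+C\sup_{0<\eps'\le s}\norm{b_{\eps'}/\eps'-j}_1 .
\]
Here $\rho(s)\to0$ as $s\to0$. In the same limit, with $t$ fixed, $m_t(s)$ tends to $m_t(0):=t^{-1/2}\norm{k\cdot X\psi_t}_{\E}$, by Fatou's lemma and the inequality $|\e^{\im r}-1|\le|r|$. Hence $m_t(0)$ is finite and
\[
|m_t(0)-m_t(s)|\le\rho(s)+Ct^{-1/2}.
\]
By \eqref{eq:char}, $m_t(s)^2\to2s^{-2}(1-\e^{-s^2\kappa})$ as $t\to\infty$. Letting $t\to\infty$ and then $s\to0$, we conclude that
\[
\lim_{t\to\infty}\frac1t\sum_x(k\cdot x)^2\,\E|\psi_t(x)|^2=2\kappa=k\cdot\bD k .
\]

Thus \eqref{eq:CLT} holds for the function $1+|r|^2$. For any non-negative continuous function, part (1) and truncation show that the lower limit of the left side of \eqref{eq:CLT} is at least the right side. Applying this to $C(1+|r|^2)\pm f(r)$ proves part (2).

\subsection{Analyticity of $\bD$ as a function of $g$}

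Neither $\mc M$ nor $j$ depends on $g$, and $\mc A(g')=\mc A(g)+\im(g'-g)\Pi\mc V$. Since $\mc A(g)^{-1}$ is bounded for $g>0$, the Neumann series expands $\mc A(g')^{-1}$ in powers of $g'-g$. Part (3) follows from \eqref{eq:D}.

\subsection{Limiting behavior of $\bD(g)$ for small $g$}

Assume \eqref{eq:AL}. We first find $\xi$ with
\begin{equation}\label{eq:xi}
\xi\in\mc M\cap\mc H_1,\qquad\Pi\mc S\xi=j .
\end{equation}
Use Lemma \ref{lem:pillet} and \eqref{eq:gauge} at $g=0$. The evolution then stays in $\mc H_0\oplus\mc H_1$, where $B^\dagger$ vanishes. Since $(\mc S+\sR_{b_\eps})\one=b_\eps$, we have the following identity in $\mc H$:
\[
\e^{\im tH_\omega}(\e^{\im\eps k\cdot X}-1)\e^{-\im tH_\omega}\delta_0
=\e^{-\im t(\mc S+\sR_{b_\eps})}\one-\one
=-\im\int_0^t\e^{-\im s(\mc S+\sR_{b_\eps})}b_\eps\,\di s .
\]
Divide by $\eps$, take norms, and let $\eps\to0$. If $\nu$ is the spectral measure of $\mc S$ for the vector $j$, this gives
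\[
\E\norm{k\cdot X\e^{-\im tH_\omega}\delta_0}^2
=\Bigl\Vert\int_0^t\e^{-\im s\mc S}j\,\di s\Bigr\Vert^2
=\int\frac{2-2\cos tE}{E^2}\,\nu(\di E),
\]
where the integrand is $t^2$ at $E=0$. The left side is bounded in $t$. So $\nu(\{0\})=0$, and averaging over long time intervals gives $\int E^{-2}\nu(\di E)<\infty$ by Fatou's lemma. Therefore $j=\mc Sf$ for some $f\in\mc H_0\oplus\mc H_1$. The vector $\xi=f_1$ satisfies \eqref{eq:xi}, because $P_0\mc Sf_1=P_0j=0$ and $\Pi\mc Sf_0=0$.

Now let $0<g\le1$ and $y=\mc A^{-1}\mc V\xi$. By \eqref{eq:xi}, $\mc A\xi=\im j+\im g\mc V\xi$. Hence $\mc A^{-1}j=-\im\xi-gy$, and the $\mc H_2$ component of this vector is $-gy_2$. The equalities in \eqref{eq:lower} and \eqref{eq:gap} give
\begin{equation}\label{eq:g2}
g^{-2}\kappa=\Re\ip{y_2}{B^\dagger y_2}=\Re\ip{\mc V\xi}{\mc A^{-1}\mc V\xi}.
\end{equation}

To see that the right side converges, we rescale once more. On $\mc M$ let $\Sigma=g^{-1}P_1+P_2$. Then
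\[
\Sigma\mc A\Sigma=\im g^{-2}\,\Pi\mc SP_1+B^\dagger+\im\Pi(\mc SP_2+\mc VP_1+P_1\mc V)+\im gP_2\mc VP_2 .
\]
This has the form required by Lemma \ref{lem:limit}, with $\eps=g^2$ and $T=\Pi\mc SP_1$. Indeed, $T$ is self-adjoint on $\mc M$ and vanishes on $\mc H_2$. If $\Sigma\mc A\Sigma w=\varphi$, then \eqref{eq:gap} and \eqref{eq:static}, applied to $f=\Sigma w$, give
\[
\norm{w_2}^2\le\tau\norm w\norm\varphi,\qquad\norm{w_1}\le C_*(\norm{w_2}+\norm\varphi).
\]
So $\norm w\le C_*\norm\varphi$, and by Lemma \ref{lem:limit} the operators $(\Sigma\mc A\Sigma)^{-1}$ converge strongly as $g\to0$. Since $\mc V\xi\in\mc H_2$, we may replace $\mc A^{-1}$ by $(\Sigma\mc A\Sigma)^{-1}$ in \eqref{eq:g2}.

Thus $g^{-2}k\cdot\bD(g)k$ converges for every $k$, so $g^{-2}\bD(g)$ has a limit $\mathbf F$. By \eqref{eq:lower}, $k\cdot\mathbf Fk\ge\norm j^2/C_*>0$ for $k\neq0$. This proves part (4), and with it Theorem \ref{thm:main}. \qed

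\appendix

\section{Twisted shifts and ergodicity}\label{app:twisted}

Let $S_x\theta=\theta\circ\sigma_x$ on $L^2(\Omega)$. The equivalence of twisted shifts \cite[Assumption 2.2]{S} provides a strongly continuous unitary group $\{J_k\}_{k\in\R^d}$ such that $J_kS_x\theta=\e^{\im k\cdot x}S_xJ_k\theta$ for all $\theta$ of mean zero.

\begin{lem}
If such a group exists, then Assumption \ref{ass:erg} holds.
\end{lem}

\begin{proof}
Let $\theta$ have mean zero, and suppose that $S_x\theta=\theta$ for some $x\ne0$. Then
\[
\ip\theta{J_k\theta}=\e^{\im k\cdot x}\ip\theta{S_xJ_k\theta}=\e^{\im k\cdot x}\ip\theta{J_k\theta}.
\]
So $\ip\theta{J_{sx}\theta}=0$ for all small $s>0$. Letting $s\to0$ gives $\theta=0$.
\end{proof}

\section{A limiting principle for resolvents}

\begin{lem}\label{lem:limit}
Let $N$ be a closed, densely defined operator in a Hilbert space. Let $T$ be bounded and self-adjoint with $\ran N\subset\ker T$, and let $Q$ be the orthogonal projection onto $\ker T$. Let $M_\eps$ be bounded operators that converge in norm to $M$ as $\eps\downarrow0$. Suppose that the inverses
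\[
\Gamma_\eps=(\im\eps^{-1}T+N+M_\eps)^{-1}
\]
exist and are uniformly bounded for small $\eps$. Then the compression
\[
K=Q(N+M):\mc D(N)\cap\ker T\to\ker T
\]
has a bounded inverse, and $\Gamma_\eps\to K^{-1}Q$ strongly.
\end{lem}

\begin{proof}
For $w\in\mc D(N)$ we have
\begin{equation}\label{eq:id}
w=\im\eps^{-1}\Gamma_\eps Tw+\Gamma_\eps(N+M_\eps)w .
\end{equation}
Hence $\Gamma_\eps Tw\to0$. The vectors $Tw$ are dense in $(\ker T)^\perp$, so $\Gamma_\eps(1-Q)\to0$ strongly. If also $Tw=0$, then \eqref{eq:id} now shows that $\Gamma_\eps Kw\to w$. In particular $\norm w\le C\norm{Kw}$.

It remains to show that $K$ is onto. Given $\varphi\in\ker T$, let $w_\eps=\Gamma_\eps\varphi$. Applying $1-Q$ and $Q$ to the equation for $w_\eps$, we find
\[
Tw_\eps=\im\eps(1-Q)M_\eps w_\eps,\qquad Nw_\eps=\varphi-QM_\eps w_\eps .
\]
Let $w$ be a weak limit point of $w_\eps$ as $\eps\downarrow0$. The first equation gives $Tw=0$. Since the graph of $N$ is weakly closed, the second gives $w\in\mc D(N)$ and $Kw=\varphi$.
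\end{proof}

\end{document}
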